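\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}\def\F{\mathbb{F}}\def\Q{\mathbb{Q}}\def\P{\mathbb{P}}
\def\O{\mathcal{O}}\def\G{\mathcal{G}}\def\H{\mathcal{H}}\def\E{\mathcal{E}}
\def\Ga{\mathbb{G}_a}\def\D{\mathsf{D}}\def\q{\mathfrak{q}}\def\m{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title{A Chabauty--Coleman bound for $W_2$ with constant error term}
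\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a curve $C$ of genus $3$ over $\Q$ with Jacobian of rank at most one, Caro--Pasten and Balakrishnan--Caro bounded the number of rational points of $W_2=C+C$ by $\#W_2(\F_p)$ plus a term linear in $p$, under conditions on the reduction. We replace this term by an explicit absolute constant, for every such curve with $W_2(\Q)$ finite and every odd prime of good reduction. We also find the second-order term in the size of the Chabauty--Coleman locus, and we give a version in every genus $g$ for rank at most $g-2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $C$ is a smooth, projective, geometrically irreducible curve over $\Q$ of genus $g\ge2$, and $r$ is the Mordell--Weil rank of its Jacobian $J$. When $r<g$, Coleman \cite{Co} proved that
\[
\#C(\Q)\le \#C(\F_p)+2g-2
\]
for each prime $p>2g$ of good reduction. The error term here does not depend on $p$.

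Caro and Pasten \cite{CP} found an analogue for surfaces in abelian varieties of rank at most one, with an error term linear in $p$. A basic example is the surface $W_2\subset\Pic^2_C$ of effective classes of degree $2$, which controls the quadratic points of $C$. Suppose that $g=3$, that $r\le1$, and that the reduction of $W_2$ at a good prime $p$ contains no elliptic curve over $\F_p^{\rm alg}$. For non-hyperelliptic reduction and $p\ge521$, their bound gives $\#W_2(\Q)<\#W_2(\F_p)+7.1p$ \cite[Corollary 1.15]{CP}. For hyperelliptic curves with an odd degree model and $p\ge11$, Balakrishnan and Caro \cite[Theorem 1.1]{BC} obtained
\begin{equation}\label{BCbound}
\#W_2(\Q)\le\#W_2(\F_p)+2p+12\sqrt p+7.
\end{equation}

We show that the error term can be taken independent of $p$, as it is for curves, and we remove the extra hypotheses. Let $W_2(\Q)^\circ$ be the set of rational points lying on no elliptic curve of positive rank contained in $W_2$. It equals $W_2(\Q)$ whenever the latter is finite, and in particular in both situations above.

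\begin{theorem}\label{ThmMain}
Let $C$ be any curve of genus $3$ over $\Q$ with $r\le1$, and let $p$ be any odd prime of good reduction. Then
\[
\#W_2(\Q)^\circ\le\#W_2(\F_p)+700.
\]
The term $700$ can be replaced by $20\sqrt p$ if $p\ge5$, and by $3$ if $p>10^4$.
\end{theorem}

Since $20\sqrt p<2p+12\sqrt p+7$ for $p\ge11$, this improves \eqref{BCbound} at every prime where \eqref{BCbound} applies.

The proof bounds the number of isolated points of the Chabauty--Coleman locus $W_2(\Q_p)_1$, which is cut out by the integrals of two annihilating differentials. Let $w_1,w_2$ be their reductions and let $D=\divisor(w_1\wedge w_2)$. A residue disk away from $D$ contains at most one point of the locus, as in Siksek's criterion \cite{Si}. The earlier error terms arise from allowing extra points in every disk along $D$. We prove that most of these disks contain no point at all. The true term of order $p$ is therefore never positive.

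\begin{theorem}\label{ThmAsymp}
Let $g=3$ and $r=1$. Let $p\nmid\#J(\F_p)$ be an odd prime of good reduction such that the reduction of $W_2$ contains no elliptic curve over $\F_p^{\rm alg}$. Let $\kappa\in\{0,1,2\}$ be the number of geometric irreducible components of $D$ that are defined over $\F_p$. Then, with an absolute implied constant,
\[
\#W_2(\Q_p)_1=\#W_2(\F_p)-\kappa p+O(p^{2/3}).
\]
\end{theorem}

The method also applies in higher genus, in the full Chabauty range.

\begin{theorem}\label{ThmGenus}
There is an absolute constant $c$ with the following property. Let $g\ge3$ and $r\le g-2$, and let $p>15g^2$ be a prime of good reduction at which the reduction of $J$ is geometrically simple. If $C$ is not hyperelliptic, assume that its reduction is not hyperelliptic. Then
\[
\#W_2(\Q)\le\#W_2(\F_p)+cg^5.
\]
\end{theorem}

Under the same conditions on the reduction, \cite[Corollary 1.14]{CP} treats non-hyperelliptic curves with $r\le1$ and $p>(8g-10)^g$, with an error term of about $4g^2p$. Work on symmetric squares of Picard curves is announced in \cite{CM}.

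Section 2 bounds the number of nonempty disks along a component of $D$. The model is the use of Stepanov's method by Mit'kin \cite{Mi} and Heath-Brown \cite{HB} to count zeros of the truncated logarithm. We describe Coleman integrals modulo $p^2$ through the Greenberg transform, in the spirit of Buium \cite{Bu}, and we use Bogomolov's inequality in place of an auxiliary polynomial. In Section 3 we classify $D$ in genus $3$, bound the number of points in each disk, and prove Theorems \ref{ThmMain} and \ref{ThmAsymp}. Section 4 proves Theorem \ref{ThmGenus}, and Section 5 gives an example.

\begin{remark}
The uniform Mordell--Lang theorem \cite{GGK} bounds $\#W_2(\Q)^\circ$ in terms of $g$ and $r$ alone, but with an unspecified constant, and it does not bound $W_2(\Q_p)_1$. We do not treat $p=2$, and we do not claim that the constants in Theorem \ref{ThmMain} are optimal.
\end{remark}

\section{A bound for the number of occupied residue disks}

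\subsection{The Chabauty--Coleman locus}
Let $g\ge3$ and $r\le g-2$, and let $p$ be an odd prime of good reduction. We keep the same letters for models over $\Z_p$, denote reduction by a bar, and put $k=\F_p^{\rm alg}$. Let $K$ be the canonical class, let $X=C^{(2)}$, and let $\psi\colon X\to W_2$ be the natural map. The word hyperelliptic is always meant geometrically. If $\bar C$ is hyperelliptic, let $\iota$ be its involution, $x_0\in W_2(\F_p)$ the hyperelliptic class, and $\Sigma=\psi^{-1}(x_0)$. The map $\psi$ is an isomorphism over a neighborhood of each point of $\bar W_2$ other than $x_0$.

Choose $\omega_1,\omega_2\in H^0(J_{\Z_p},\Omega^1)$ whose integrals vanish on $J(\Q)$ and whose reductions $w_1,w_2$ are linearly independent. We also regard them as forms on $C$, $X$ and $\Pic^2$. Let $\Gamma_0\subset J(\Q_p)$ be the common kernel of their integrals, and set
\[
\Gamma=\{z\in\Pic^2(\Q_p):(g-1)z-K\in\Gamma_0\},\qquad W_2(\Q_p)_1=W_2(\Q_p)\cap\Gamma .
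\]
Then $\Gamma$ is empty or a coset of $\Gamma_0$, and $W_2(\Q)\subset W_2(\Q_p)_1$.

Let $V$ be the span of $w_1,w_2$, let $B$ be its base divisor on $\bar C$, and let $\phi=w_1/w_2\colon\bar C\to\P^1$. Suppose that $\phi$ is separable. Let $D_\phi\subset X_k$ be the reduced closure of the set of $P+Q$ with $P\ne Q$ and $\phi(P)=\phi(Q)$. Then on $X_k$ we have
\begin{equation}\label{wedge}
\divisor(w_1\wedge w_2)=\sum_P\ord_P(B)\,(P+C)+D_\phi .
\end{equation}
Indeed, the pullback of $w_1\wedge w_2$ to $C^2$ is $(\phi(P)-\phi(Q))\,w_2(P)\wedge w_2(Q)$. Its divisor is $B\times C+C\times B+C\times_{\P^1}C$. The fiber product is reduced, and its diagonal component is the ramification divisor of $C^2\to X$.

\begin{definition}
A \emph{critical curve} is a morphism $\nu\colon Y\to\bar X$ from a smooth, projective, geometrically connected curve over $\F_p$, such that $w_1\wedge w_2$ vanishes at every point of $\nu(Y)$ and the restrictions $\nu^\bullet w_1,\nu^\bullet w_2\in H^0(Y,\Omega^1_Y)$ are linearly independent. A point $y\in Y(\F_p)$ is \emph{occupied} if $\nu(y)$ lifts to some $z\in X(\Z_p)$ with $\psi(z)\in\Gamma$.
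\end{definition}

For a critical curve, let $\gamma+1$ be its genus, $N$ the degree of the function $\nu^\bullet w_1/\nu^\bullet w_2$, and $Z$ the number of occupied points. Put $n_Y=\#Y(\F_p)$. The rest of this section proves the following estimate.

\begin{proposition}\label{key}
Let $s,M$ be integers with $2\le s\le p$ and $N\binom s2-1\le M\le p$. Then
\[
sZ-n_Y\le(s-1)\Big(\gamma M+\frac AM+\frac{Ns}2\Big),\qquad
A=\Big(\gamma+\frac{Ns}2\Big)p+\frac{(2\gamma+1)s^2(s-1)}4 .
\]
\end{proposition}

\subsection{Coleman integrals modulo $p^2$}
Write $w=(w_1,w_2)$. Since $w_1$ and $w_2$ are proportional along $\nu(Y)$, there are a line bundle $L$ of degree $N$ on $Y$ and a generating pair of sections $a=(a_1,a_2)$ such that
\begin{equation}\label{relation}
a\cdot w=a_1w_1+a_2w_2=0\quad\text{in }L\otimes\nu^*\Omega^1_{\bar X}.
\end{equation}
The sections $a_1,a_2$ are linearly independent. Powers of pairs are taken componentwise, $L^p$ carries its canonical connection $d$, and $\mathcal C$ is the Cartier operator.

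\begin{lemma}\label{modp2}
Either $pZ\le n_Y+2(p-1)\gamma\sqrt p$, or there are an open cover $(Y_i)$ of $Y$, a cocycle $\zeta_{ij}\in\O(Y_i\cap Y_j)^2$, forms $\eta_i\in\Omega^1(Y_i)^2$ and sections $\lambda_i\in L^p(Y_i)$ such that
\begin{itemize}
\item[(a)] $\eta_i-\eta_j=d\zeta_{ij}$ and $\mathcal C(\eta_i)=-\nu^\bullet w$;
\item[(b)] $\lambda_i-\lambda_j=a^p\cdot(\zeta_{ij}-\zeta_{ij}^p)$ and $d\lambda_i=a^p\cdot\eta_i$;
\item[(c)] $\lambda_i$ vanishes at every occupied point of $Y_i$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that some $y_0$ is occupied, with lift $z_0$. Identify $\Pic^2$ with $J$ by means of $\psi(z_0)$, so that $\Gamma=\Gamma_0$. Then $\psi\nu$ factors through the map $\alpha\colon Y\to J_Y$ to the Jacobian of $Y$ based at $y_0$.

Let $\mathbb W$ denote Witt vectors of length two, with Verschiebung $\mathsf V$. The Greenberg transform $S\mapsto J(\mathbb W(S))$ is a smooth commutative group over $\F_p$ \cite{Gr}. It is an extension of $\bar J$ by the vector group $S\mapsto\Lie(\bar J)\otimes_{\F_p}\mathsf VS$, and its group of $\F_p$-points is $J(\Z/p^2)$. Pushing out along $w$ and pulling back to $J_Y$ gives an extension
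\[
0\to\Ga^2\to H\to J_Y\to0 .
\]
Let $\Gamma_Y\subset H(\F_p)$ be the preimage of the image of $\Gamma_0$ in the pushout. A point of $\Gamma_0$ reducing to $0$ has the form $\exp(p\xi)$ with $\omega_1(\xi)=\omega_2(\xi)=0$. Hence $\Gamma_Y\cap\Ga^2=0$.

The image of $\Gamma_Y$ in $J_Y(\F_p)$ contains $\alpha(y)$ for every occupied $y$. If its index is divisible by $p$, it is killed by a character of order $p$. For each nontrivial character of $J_Y(\F_p)$, Weil's theorem bounds its sum over $\alpha(Y(\F_p))$ by $2\gamma\sqrt p$ in absolute value. Summing over the powers of our character gives the first alternative.

Otherwise $\F_p^2$ is the Sylow $p$-subgroup of $H(\F_p)/\Gamma_Y$. So there is a homomorphism $\chi\colon H(\F_p)\to\F_p^2$ that kills $\Gamma_Y$ and is the identity on $\F_p^2$. The Lang isogeny $\mathrm{Fr}-1$ induces a map $\varpi\colon H'=H/\ker\chi\to H$ with $\varpi(H'(\F_p))\subset\ker\chi$. Since $\ker\chi$ maps isomorphically onto $J_Y(\F_p)$, the composite $H'\to H\to J_Y$ is again an extension by $\Ga^2$. On this subgroup $\varpi$ is $\zeta\mapsto\zeta^p-\zeta$.

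Cover $X\otimes\Z/p^2$ by affine opens $U_i$ with Frobenius lifts $f\mapsto f^p+p\delta_if$. The sets $Y_i=\nu^{-1}(U_i)$ are affine. The homomorphism $f\mapsto(\nu^*f,\nu^*\delta_if)$ is a point of $X(\mathbb W(\O(Y_i)))$, and $\psi$ turns it into a lift $\sigma_i\colon Y_i\to H$ of $\alpha$. As in \cite{DI}, the formulas
\[
c_i(f\,dt)=f^p(t^{p-1}dt+d\delta_it),\qquad h_{ij}(f\,dt)=f^p(\delta_it-\delta_jt),
\]
restricted to $Y$, define $p$-linear maps from $\nu^*\Omega^1_{\bar X}$ to $\Omega^1_Y$ and to $\O_Y$. They satisfy $c_i-c_j=dh_{ij}$ and $\mathcal C(c_i(w))=\nu^\bullet w$. Since $(f,*)\,\mathsf V(b)=\mathsf V(f^pb)$, we have $\sigma_i-\sigma_j=h_{ij}(w)$. Moreover, \eqref{relation} and $p$-linearity give $a^p\cdot c_i(w)=0$ and $a^p\cdot h_{ij}(w)=0$.

As $Y_i$ is affine, $\alpha$ also lifts to $\rho_i\colon Y_i\to H'$. Define
\[
\zeta_{ij}=\rho_i-\rho_j,\qquad\beta_i=\sigma_i-\varpi\rho_i\in\O(Y_i)^2,\qquad
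\eta_i=d\beta_i-c_i(w),\qquad\lambda_i=a^p\cdot\beta_i .
\]
Then $\beta_i-\beta_j=h_{ij}(w)+\zeta_{ij}-\zeta_{ij}^p$, and (a) and (b) follow.

Finally, let $y\in Y_i(\F_p)$ be occupied, with lift $z$. The point $\sigma_i(y)$ comes from a lift of $\nu(y)$ to $X(\Z/p^2)$, which differs from $z$ by a tangent vector $\xi$ to $\bar X$. Hence $\beta_i(y)=\chi(\beta_i(y))=\chi(\sigma_i(y))=w(\xi)$. In a trivialization of $L$ over $\F_p$ we have $a(y)^p=a(y)$, so $\lambda_i(y)=a(y)\cdot w(\xi)=0$.
\end{proof}

\subsection{Bogomolov's inequality}
The next lemma is a case of a result of Sun \cite[Corollary 4.4]{Su}. We include a short proof using Faltings's criterion \cite{Fa}, which holds in every characteristic (see \cite{BH}): a semistable bundle on a smooth projective curve has no cohomology after tensoring with a suitable nonzero bundle.

\begin{lemma}\label{Bog}
Let $Y,Y'$ be smooth projective curves over $k$. Let $\mathcal F$ be a torsion-free sheaf of rank $e$ on $Y\times Y'$ that is semistable on the generic fiber over $Y'$. Then $2e\ch_2(\mathcal F)\le c_1(\mathcal F)^2$.
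\end{lemma}

\begin{proof}
Passing to the double dual, we may assume that $\mathcal F$ is locally free. The inequality is unaffected by finite covers of $Y'$ and by twists. After a cover, the map $Y'\to\Pic^0_Y$ given by $y'\mapsto\det\mathcal F_{y'}\otimes\det\mathcal F_{y'_0}^{-1}$ is divisible by $e$. So after a twist we may assume that $\det\mathcal F_{y'}$ is constant.

Choose a nonzero bundle $\mathcal V$ on $Y$ such that $\mathcal F'=\mathcal F\otimes\mathrm{pr}_1^*\mathcal V$ has no cohomology on a general fiber. Then $\mathrm{pr}_{2*}\mathcal F'=0$ and $R^1\mathrm{pr}_{2*}\mathcal F'$ is torsion, so $\chi(\mathcal F')\le0$. With $\xi=c_1(\mathcal F')/\rk\mathcal F'-K_{Y\times Y'}/2$, Riemann--Roch reads
\[
\frac{\chi(\mathcal F')}{\rk\mathcal F'}=\frac{\xi^2}2+\frac{2e\ch_2(\mathcal F)-c_1(\mathcal F)^2}{2e^2}.
\]
The class $\xi$ is numerically a combination of the two fiber classes and has degree $0$ on $Y\times\{y'\}$. Hence $\xi^2=0$.
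\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
In the first alternative of Lemma \ref{modp2}, the inequality $sZ\le n_Y+2(s-1)\gamma\sqrt p$ holds for $s=1$ and $s=p$, hence for all $s$ in between. This suffices, since $M+p/M\ge2\sqrt p$. So assume the second alternative, and extend scalars to $k$.

\emph{Step 1: an affine bundle.} Write $(y,y')$ for points of $Y\times Y$. Let $\Delta$ be the diagonal, $\Delta_p$ the graph $y'=\mathrm{Fr}(y)$, and $L'=\mathrm{pr}_2^*L$. Over $Y_i\times Y_{i'}$ take the total space of $L'$, with tautological coordinate $u_{ii'}$. Glue these by
\[
u_{ii'}-u_{jj'}=a(y')\cdot\big(\zeta_{ij}(y)-\zeta_{i'j'}(y')\big)
\]
to get an affine line bundle $T\to Y\times Y$. By (a), differentiation in $y$ extends to a derivation $\nabla$ of $\O_T$, with values in the pullback of $\mathrm{pr}_1^*\Omega^1_Y$, such that $\nabla u_{ii'}=a(y')\cdot\eta_i(y)$. For a local coordinate $t$ on the first factor, put $\D=\nabla/dt$.

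The equations $u_{ii}=0$ define a section $\Lambda_0$ of $T$ over $\Delta$. By (b), the equations $u_{ii}=\lambda_i(y)$ define a section $\Lambda$ over $\Delta_p\cong Y$, and $\Lambda^*\nabla f=d\Lambda^*f$ for all functions $f$. By (c), $\Lambda$ meets $\Lambda_0$ above $(y,y)$ whenever $y$ is occupied.

\emph{Step 2: a sheaf and its Chern classes.} Let $\mathcal P$ be the sheaf on $Y\times Y$ of functions on $T$ of degree less than $s$ in $u$. It has a filtration with quotients $L'^{-j}$ for $0\le j<s$. Define the submodules
\[
\mathcal P'=\{f:\D^mf|_{\Lambda_0}=0\text{ for }0\le m<M\},\qquad
\mathcal P''=\{f:f|_\Lambda=0\},\qquad\G=\G_s=\mathcal P'\cap\mathcal P''.
\]
The inclusion $\O\subset\mathcal P$ induces $\mathcal P/\mathcal P''\cong\O_{\Delta_p}$ and $\mathcal P/\mathcal P'\cong\O_{M\Delta}$. The latter holds because $\D^m(t-t')^m=m!\ne0$ for $m<M$, where $t'=t(y')$. If $f$ is a section of $\mathcal P'$ near $(y,y)$ with $y$ occupied, then $\Lambda^*f$ and its first $M-1$ derivatives vanish at $y$. As $M\le p$, this gives $\ord_y\Lambda^*f\ge M$. So the last term of the exact sequence
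\[
0\to\G\to\mathcal P\to\O_{M\Delta}\oplus\O_{\Delta_p}\to\mathcal P/(\mathcal P'+\mathcal P'')\to0
\]
has finite length at least $MZ$. We have $\Delta^2=-2\gamma$, $\Delta_p^2=-2\gamma p$, $\Delta\cdot\Delta_p=n_Y$, $L'^2=0$, $L'\cdot\Delta=N$ and $L'\cdot\Delta_p=Np$. Therefore $c_1(\G)=-\binom s2L'-M\Delta-\Delta_p$ and $\ch_2(\G)\ge MZ-\gamma(M^2+p)$, and so
\begin{equation}\label{lower}
2s\ch_2(\G)-c_1(\G)^2\ge2M(sZ-n_Y)-(s-1)\big(2\gamma(M^2+p)+Ns(M+p)\big).
\end{equation}

\emph{Step 3: $\G$ is nearly semistable.} We use the familiar fact that a connection limits the gaps in a Harder--Narasimhan filtration (cf.\ \cite{La}). The identity $\D^m((t-t')\D f)=(t-t')\D^{m+1}f+m\D^mf$ shows that $\nabla\G\subset\G\otimes\mathrm{pr}_1^*\Omega^1_Y(\Delta)$.

Let $\mathbb K=k(Y\times Y)$. The derivation $\D^p$ kills $\mathbb K$. By (a) and the formula $(\mathcal C(f\,dt)/dt)^p=-\D^{p-1}f$, we have
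\[
\D^pu=a(y')\cdot(\nu^\bullet w/dt)^p(y).
\]
This is nonzero because $a_1,a_2$ are linearly independent. So $\D^p$ is a nonzero multiple of $\partial/\partial u$. As $s\le p$, the only $\D$-stable subspaces of $\mathbb K[u]_{<s}$ are the $\mathbb K[u]_{<e}$. The proper nonzero saturated $\nabla$-stable subsheaves of $\G$ are thus the $\G_e$ with $1\le e<s$.

Let $F_1=Y\times\{y'\}$ and $F_2=\{y\}\times Y$, and let $\mu_1,\mu_2$ be the slopes with respect to these classes. For $b=1,2$ we have
\[
\mu_b(\G)-\mu_b(\G_e)=(s-e)\Big(\frac{(M\Delta+\Delta_p)\cdot F_b}{es}-\frac{L'\cdot F_b}2\Big)\ge0 .
\]
For $b=1$ this holds because $L'\cdot F_1=0$, and for $b=2$ because $M+1\ge N\binom s2$. Hence no proper nonzero step $\H$ of the Harder--Narasimhan filtration for $\mu_b$ is $\nabla$-stable. The $\O$-linear map $\H\to(\G/\H)\otimes\mathrm{pr}_1^*\Omega^1_Y(\Delta)$ is therefore nonzero. It follows that consecutive slopes differ by at most the degree of $\mathrm{pr}_1^*\Omega^1_Y(\Delta)$ on $F_b$. So the Harder--Narasimhan slopes of $\G$ lie in an interval of length $(s-1)(2\gamma+1)$ for $\mu_1$, and of length $s-1$ for $\mu_2$. In particular, a saturated subsheaf $\H\subset\G$ of rank $0<e<s$ satisfies
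\[
e\big(\mu_2(\H)-\mu_2(\G)\big)=\frac{e(s-e)}s\big(\mu_2(\H)-\mu_2(\G/\H)\big)\le\frac{s(s-1)}4 .
\]

\emph{Step 4: conclusion.} Let $(\H_i)$ be the Harder--Narasimhan filtration for $\mu_1$, with quotients $\mathcal F_i$ of rank $e_i$. Put $\xi_i=c_1(\mathcal F_i)/e_i-c_1(\G)/s$. The Hodge index theorem gives $\xi_i^2\le2(\xi_i\cdot F_1)(\xi_i\cdot F_2)$. By Lemma \ref{Bog} and summation by parts,
\begin{align*}
2\ch_2(\G)-\frac{c_1(\G)^2}s\le\sum_ie_i\xi_i^2
&\le2\sum_i\big(\mu_1(\mathcal F_i)-\mu_1(\mathcal F_{i+1})\big)\rk\H_i\,\big(\mu_2(\H_i)-\mu_2(\G)\big)\\
&\le\tfrac12(2\gamma+1)s(s-1)^2 .
\end{align*}
Multiply by $s$, compare with \eqref{lower}, and divide by $2M$.
\end{proof}

\section{Explicit computations in genus $3$}

Now let $g=3$. Then $W_2$ is the theta divisor in $\Pic^2$, with $W_2^3=6$. Its reduction is smooth apart from $x_0$, which is an ordinary double point \cite{Ke}. Let $v$ generate the annihilator of $\omega_1,\omega_2$ in $\Lie(J_{\Z_p})$, and let $\partial$ be the corresponding invariant derivation on $\Pic^2$. For a local equation $\theta$ of $W_2$, the ideals
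\[
I_j=(\theta,\partial\theta,\dots,\partial^j\theta)
\]
do not depend on $\theta$. Let $D\subset\bar W_2$ be defined by $\bar I_1$. If $w_0$ is an invariant form with $w_0(\bar v)=1$, then $d\theta\wedge w_1\wedge w_2=\partial\theta\cdot w_0\wedge w_1\wedge w_2$. So $D=\divisor(w_1\wedge w_2)$ away from $x_0$. Thus $D$ is a local complete intersection curve with $W_2\cdot D=6$. The Koszul complex gives $\chi(\O_D)=-6$, so $D$ has arithmetic genus $7$. When $\bar C$ is hyperelliptic, $x_0$ is a singular point of $D$.

\subsection{Classification of $D$}

\begin{lemma}\label{classify}
Over $k$, one of the following holds.
\begin{itemize}
\item \textbf{Case I:} $B$ is reduced and contains a point $P$. Then $D=(P+C)+(K-P-C)$, and the two curves meet in at most two points.
\item \textbf{Case II:} $\bar C$ is hyperelliptic, $B=2P$ for a Weierstrass point $P$, and $D=2(P+C)$.
\item \textbf{Case III:} $B=0$ and $D$ is integral.
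\item \textbf{Case IV:} $B=0$ and $D=E+D'$ has two distinct integral components. Here $E$ is a translate of an elliptic subgroup tangent to $\bar v$, it avoids $x_0$, and the Gauss map of $\bar W_2$ restricts to a map $E\to\P(V)$ of degree $2$.
\end{itemize}
All components are defined over $\F_p$, except in Case I when $\bar C$ is hyperelliptic and $P$ is not rational. In that event $D(\F_p)=\{x_0\}$. The normalization of a component other than $E$ that is defined over $\F_p$ is a critical curve, with $N\le3,2,6,4$ in the four cases respectively.
\end{lemma}

Cases I and II correspond to Case I of \cite{BC}. Our Case III contains their Cases II and III, and Case IV is the one they exclude.

\begin{proof}
We have $2\le\deg\phi=4-\deg B$. If $\phi$ were inseparable, it would be purely inseparable of degree $3$ and $\bar C$ would be rational. So \eqref{wedge} applies.

Suppose that $B\ne0$. If $\bar C$ is not hyperelliptic, then $B=P$ is rational and $D_\phi=K-P-C$. A common point $P+Q$ of the two curves has $Q$ in the unique divisor of $|K-2P|$. If $\bar C$ is hyperelliptic, then $B=P+\iota P$, $D_\phi=\Sigma$ and $\iota P+C=K-P-C$. For $P\neq\iota P$ the two curves meet only at $x_0$. On each of these copies of $C$, the form $w_i$ restricts to $\pm w_i$, so $N=\deg\phi$.

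Suppose that $B=0$. The components of $D_\phi$ correspond to the orbits of the monodromy group of $\phi$ on unordered pairs in the generic fiber. For a transitive subgroup of $S_4$, the orbit sizes are $(6)$, $(2,4)$ or $(2,2,2)$. An orbit of size $2$ gives a curve $\{P+\tau P\}\cong C/\tau$, where $\tau$ is an involution with $\phi\tau=\phi$. Such a $\tau$ preserves the divisor of each form in $V$, so it acts on $V$ by a sign. If the sign is $-$, then $\tau=\iota$ or $C/\tau$ has genus $1$. If it is $+$, then $C/\tau$ has genus $2$ and $\tau$ has no fixed point. This forces $\bar C$ to be hyperelliptic, because an involution of $\P^2$ fixes a line.

Type $(2,2,2)$ gives a Klein four-group, in which some involution has sign $+$. So in the non-hyperelliptic case either $D$ is integral, or the type is $(2,4)$ with one genus $1$ component $E\cong C/\tau$. In the hyperelliptic case one component of $D_\phi$ is $\Sigma$, which $\psi$ contracts. Then either $D$ is integral, or the involutions are $\iota,\tau,\tau\iota$ with signs $-,-,+$. In the latter event $\tau$ gives a genus $1$ component $E$, which avoids $x_0$ since $\tau\iota$ has no fixed point. In both situations $E$ is a translate of an elliptic subgroup on which $V$ vanishes. The conormal line of $\bar W_2$ at $P+\tau P$ is spanned by $w_1-\phi(P)w_2$, so the Gauss map on $E$ has degree $2$.

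Let $w^{(1)},\dots,w^{(4)}$ be the conjugates of $w_2$ on the Galois closure of $\phi$. The form $w_2$ restricts to zero on a component exactly when $w^{(i)}+w^{(j)}=0$ for all pairs in its orbit. This is impossible for an orbit of size $6$, and for an orbit of size $2$ with sign $+$. For an orbit of size $4$, it would force the remaining orbit to have sign $+$, which is not the case. So on components other than $E$ we have $\nu^\bullet w_2\ne0$ and $\nu^\bullet w_1=\phi\,\nu^\bullet w_2$, and $N$ is the size of the orbit.
\end{proof}

\subsection{Bounding $m(x)$}
For $x\in W_2(\F_p)$, let $n(x)$ be the number of isolated points of $W_2(\Q_p)_1$ reducing to $x$. Let $R$ be the completed local ring of $\Pic^2_{\Z_p}$ at $x$. Following \cite{CP}, we parametrize $\Gamma$. If $z\in\Gamma$ reduces to $x$, then the points of $\Gamma$ in this disk are the $z+\exp(ptv)$ with $t\in\Z_p$. For $f\in R$ put
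\[
f_z(t)=f(z+\exp(ptv))=\sum_{i\ge0}\partial^if(z)\frac{p^it^i}{i!}.
\]
Then $n(x)$ is the number of zeros of $\theta_z$ in $\Z_p$, unless $\theta_z=0$, in which case $n(x)=0$.

\begin{lemma}\label{local}
Let $\q\subset R$ be an ideal with $\theta\in\q$ and $\partial\q\subset\q$. Suppose that $\ell=\dim_{\F_p}\q/(I_j+p\q)$ is finite for some $j\ge1$, and put $m=j+\ell-1$. Then
\[
n(x)\le1+m+\lfloor m/(p-2)\rfloor,
\]
even if the zeros of $\theta_z$ are counted with multiplicity.
\end{lemma}

\begin{proof}
Assume that $\theta_z\ne0$, and let $q=\min_{f\in\q}\ord_pf(z)$, which is then finite. Let $\val$ denote the least valuation of a coefficient of a series in $t$. Choose $\xi\in R$ with $\partial\xi$ a unit. The $\Z_p$-module $\q/I_j$ has $\ell$ generators. By Cayley--Hamilton, some monic polynomial $\Pi$ of degree $\ell$ satisfies $\Pi(\xi)\q\subset I_j$. The linear coefficient of $\xi_z$ has valuation $1$, so factoring $\Pi$ gives $\val\Pi(\xi_z)\le\ell$. Thus some $f\in I_j$ has $\val f_z\le q+\ell$.

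On the other hand $(\partial f)_z=p^{-1}f_z'$, so every $f\in I_j$ has $\val f_z\ge\val\theta_z-j$. Hence $\val\theta_z\le q+m+1$. The coefficient of $t^i$ in $\theta_z$ has valuation at least $q+i-\ord_p(i!)$, and $\ord_p(i!)\le(i-1)/(p-1)$ for $i\ge1$. So any index $i$ attaining $\val\theta_z$ satisfies $i-1\le m(p-1)/(p-2)$. Strassman's theorem finishes the proof.
\end{proof}

Let $m(x)$ be the least $m$ that occurs in this lemma. Taking $\q=R$ and $j=1$ gives $m(x)=0$ for $x\notin D$.

\begin{proposition}[Cases I and III]\label{case13}
There are integers $\ell(x)\ge0$ with
\begin{equation}\label{six}
m(x)\le1+\ell(x)\quad\text{for }x\in D(\F_p),\qquad\sum_x\ell(x)\le6 .
\end{equation}
In Case I, if $\bar C$ is hyperelliptic and $p\ge5$, then $m(x_0)\le3$.
\end{proposition}

\begin{proof}
The curve $D$ is reduced and $\bar v$ is not tangent to any component. So $\partial^2\theta$ is a section of the degree $6$ bundle $\O(W_2)|_D$ that vanishes on no component. Take $\q=R$, $j=2$ and $\ell(x)=\dim R/(I_2,p)$.

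For the last claim we work over $k$. As $x_0$ is an ordinary double point, $\partial\theta=0$ defines a smooth surface near $x_0$. Hence $\theta=f_1f_2+h\,\partial\theta$, where the $(\partial\theta,f_i)$ are the ideals of the two components and $h(x_0)=0$. On each component, the image of $\bar v$ in the normal bundle has coordinates $(\partial^2\theta,\partial f_i)$. Its zero scheme is $B$, so it has a simple zero at $x_0$. In particular $\bar v$ is tangent to both components there.

Suppose that $\partial^j\theta(x_0)=0$ for all $j\le4$. Applying $\partial^4$ gives $6\,\partial^2f_1(x_0)\,\partial^2f_2(x_0)=0$. So on one of the components both coordinates vanish to order at least $2$, a contradiction. Therefore $I_4=R$.
\end{proof}

\begin{proposition}[Case II]\label{case2}
We have $m(x)\le2$ for $x\ne x_0$, and $m(x_0)\le10$.
\end{proposition}

\begin{proof}
We work modulo $p$ at $x\in D(\F_p)$. Put $h=\theta$ if $x\ne x_0$, and $h=\partial\theta$ if $x=x_0$. Then $h=0$ is a smooth surface and $\bar I_1=(h,f^2)$, where $(h,f)$ is the ideal of $P+C$. Away from $x_0$ we have $\partial\theta\in(\theta,f^2)$, so $\partial^2\theta$ vanishes on $P+C$. Thus $\partial h$ vanishes on $P+C$ in either case, and $\partial f$ cuts out the zero scheme $B=2P$ of the normal component of $\bar v$.

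The ideal $\bar I_3$ contains $h$, $f^2$ and $\frac12\partial^2(f^2)=(\partial f)^2+f\partial^2f$. Its colength is therefore $0$ if $x\ne x_0$, and at most $8$ if $x=x_0$. Take $\q=R$ and $j=3$.
\end{proof}

In Case IV all the $\partial^j\theta$ vanish on $E$, so we need a proper ideal $\q$. Call a point of $E$ \emph{ramified} if it is one of the four ramification points of the Gauss map $E\to\P(V)$.

\begin{proposition}[Case IV]\label{case4}
The bounds \eqref{six} hold. The curve $D'$ has arithmetic genus at most $3$, and exactly four points of its normalization lie over $E$. The set $S$ of unramified $x\in E(\F_p)$ with $n(x)\ge2$ satisfies $\#S\le\frac52\sqrt p+4$.
\end{proposition}

\begin{proof}
Along $E$ write $d\theta=b_1w_1+b_2w_2$, so that $d(\partial^j\theta)=\partial^jb_1\,w_1+\partial^jb_2\,w_2$. Put $f=\partial\theta$ at unramified points and $f=\partial^2\theta$ at ramified points. Since $(b_1:b_2)$ has degree $2$, the forms $d\theta$ and $df$ are independent. So the ideal of $E$ in $\Pic^2_{\Z_p}$ is locally $\mathfrak p=(\theta,f,p)$.

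At the four ramified points $D$ is singular, so these points lie on $D'$. Hence $D'$ has arithmetic genus at most $7-4=3$. On the normalization of $D'$, $\partial^2\theta$ is a nonzero section of a bundle of degree $W_2\cdot D'=6-2=4$, and it vanishes over $E$. So it has no other zeros, and we take $\ell(x)=0$ for $x\in D'\setminus E$.

At the generic point of $E$, the quotient by $I_1$ is a discrete valuation ring with uniformizer $p$. So there $I_2=I_1+(p^e)$ for some $1\le e\le\infty$, with $p^\infty=0$, and this ideal is $\partial$-stable. Let $\q$ be the sheaf of functions whose germ at the generic point of $E$ lies in $I_2$. It is $\partial$-stable, and along $E$ it equals $(\theta,f,p^e)$. If $e=\infty$, then $\q=I_2$ along $E$ and $\q=I_1$ at unramified points. Then $m(x)\le1$ and $S=\emptyset$, and we are done.

Let $e<\infty$. The sheaf $\mathcal M=\q/\mathfrak p\q$ is a bundle on $E$ with local basis $\theta,f,p^e$, and $\partial$ acts on it. It is an extension of $V\otimes\O_E$ by $\O_E\,p^e$, so it has degree $0$. The wedge $\theta\wedge\partial\theta\wedge\partial^2\theta$ is a nonzero section of $\det\mathcal M\otimes\O(3W_2)$, which has degree $6$. Locally $I_2=(\theta,f,p^eh)$, and this section is $\pm h\,\theta\wedge f\wedge p^e$. Since $\q/I_2\cong R/(\theta,f,h)$, its order of vanishing at $x$ is $\ell(x)=\dim\q/(I_2+p\q)$. This proves \eqref{six}.

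For each $x\in S$ choose $z_x\in W_2(\Q_p)_1$ above $x$. We have $\partial\theta(z_x)\equiv0\pmod{p^{e+1}}$, since otherwise $\partial\theta(z_x)$ would divide every $\partial^i\theta(z_x)$, forcing $n(x)=1$. Thus $z_x$ modulo $p^e$ lies on the scheme defined by $\q$, which is a smooth genus $1$ curve over $\Z/p^e$. By rigidity this curve is a translate of a subgroup scheme. So $\q$ is invariant under translation by each difference $b=z_{x_1}-z_{x_2}$.

Fix such a $b$ with $\bar b\ne0$, and let $\theta_b\in\q$ be a local equation of $W_2-b$. Suppose that $x$ and $x+\bar b$ both lie in $S$. Then $z_x+b=z_{x+\bar b}+\exp(ptv)$ for some $t\in\Z_p$. Taylor expansion shows that $\theta_b$ and $\partial\theta_b$ vanish at $z_x$ modulo $p^{e+1}$. So evaluation at $z_x$ divided by $p^e$ is a nonzero linear form on the fiber $\mathcal M(x)$ that kills $\theta,\partial\theta,\theta_b,\partial\theta_b$. Hence
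\[
\theta\wedge\partial\theta\wedge\theta_b\qquad\text{and}\qquad\theta\wedge\partial\theta\wedge\partial\theta_b
\]
both vanish at $x$. The first is a global section of a line bundle of degree $6$ on $E$. If it is identically zero, then the second is a global section of the same bundle.

They cannot both be zero. If they were, we could write $\theta_b=\alpha\theta+\beta\,\partial\theta$ at the generic point of $E$, and applying $\partial$ would give $\beta=0$. The degree $2$ map $E\to\P(V)$ would then be invariant under the nonzero translation $\bar b$, which is impossible. So each nonzero difference occurs at most six times in $S$. This gives $\#S(\#S-1)\le6\#E(\F_p)\le6(\sqrt p+1)^2$, and the bound follows.
\end{proof}

\subsection{Summing over the residue disks}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
If $r=0$, reduction is injective on $W_2(\Q)$. Let $r=1$, and suppose that $z\in W_2(\Q)$ is not isolated in $W_2(\Q_p)_1$. Then $\theta_z=0$, so $W_2$ contains the translate by $z$ of the infinite group $\ker(J(\Q)\to J(\F_p))$. Hence it contains the translate by $z$ of an abelian subvariety of positive rank. This is an elliptic curve, because $W_2$ is an irreducible ample divisor. Therefore
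\[
\#W_2(\Q)^\circ-\#W_2(\F_p)\le\E:=\sum_{x\in D(\F_p)}(n(x)-1).
\]

\emph{Direct bounds.} A geometrically integral curve of arithmetic genus $\pi$ has at most $p+1+\pi\lfloor2\sqrt p\rfloor$ points over $\F_p$ \cite{AP,Se}. In Case II we also have $\#D(\F_p)\le2p+2$. For $p=3$, Lemma \ref{local} gives $\E\le2\#D(\F_3)+12\le64$ in Cases I, III and IV, and $\E\le4\cdot7+20$ in Case II. From now on let $p\ge5$.

If the components of $D$ are not defined over $\F_p$, then $\E=n(x_0)-1$. By Proposition \ref{case13} this is at most $4$, and at most $3$ if $p\ge7$. So assume that they are defined over $\F_p$. In Cases I, III and IV, Lemma \ref{local} and \eqref{six} give $\E\le\#D(\F_p)+6+\epsilon$, where $\epsilon=3,1,0$ for $p=5$, $p=7$, $p\ge11$. A curve of genus $3$ has at most $16$ points over $\F_5$ and at most $20$ over $\F_7$ \cite{Se}. With Proposition \ref{case2} we obtain the following bounds, each at most $20\sqrt p$ in the range shown.
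\[
\begin{array}{c|l|c}
\text{Case}&\text{bound for }\E&\text{range}\\\hline
\mathrm I&2\#C(\F_p)+6+\epsilon&5\le p\le7\\
\mathrm{II}&4p+15&5\le p\le11\\
\mathrm{III}&p+7\lfloor2\sqrt p\rfloor+7+\epsilon&5\le p\le19\\
\mathrm{IV}&2p+4\lfloor2\sqrt p\rfloor+8+\epsilon&5\le p\le7
\end{array}
\]

\emph{Reduction to Proposition \ref{key}.} Let $p$ lie above these ranges, so that $n(x)\le1+m(x)$ for all $x$. If $x\ne x_0$ is the image of an unoccupied point of a critical curve, then $x$ contributes $-1$ to $\E$. Suppose that the arithmetic genus of a component exceeds its geometric genus by $\delta$. Then it has at most $\delta$ singular points, with at most $2\delta$ points of $Y$ above them. Setting aside singular points, intersection points and $x_0$, we get
\[
\E\le\begin{cases}
2(2Z-n_Y+2)+2+6&\text{in Case I},\\
3Z-n_Y+11&\text{in Case II},\\
(2Z-n_Y+3\delta)+6&\text{in Case III},\\
(2Z-n_Y+4+3\delta)+(\#S+4)+6&\text{in Case IV}.
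\end{cases}
\]
In Case I, $Z$ is the larger of the two counts. In Case IV we have $\delta\le1$, because a critical curve has genus at least $2$, so $\E\le2Z-n_Y+\frac52\sqrt p+21$.

The bound in Proposition \ref{key} increases with $\gamma$ and $N$, so we may replace them by upper bounds. In Case III we have $\gamma=6-\delta$. Replacing $\gamma$ by $6$ raises the resulting bound for $2Z$ by at least $\delta(M+p/M)\ge3\delta$, so we may then drop the term $3\delta$.

Let $M$ be the least positive integer with $\gamma M(M+1)\ge A$. Then $|\gamma M-A/M|\le\gamma$. In every row of the next two tables this $M$ satisfies $N\binom s2-1\le M\le p$, so
\begin{equation}\label{opt}
sZ-n_Y\le(s-1)\Big(\sqrt{4\gamma A+\gamma^2}+\frac{Ns}2\Big).
\end{equation}

\emph{The bound $20\sqrt p$.} From \eqref{opt} we get:
\[
\begin{array}{c|c|l|c}
\text{Case}&(\gamma,N,s)&\text{bound for }\E&\text{range}\\\hline
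\mathrm I&(2,3,2)&2\sqrt{40p+44}+18&p\ge11\\
\mathrm{II}&(2,2,3)&2\sqrt{40p+184}+17&p\ge13\\
\mathrm{III}&(6,6,2)&\sqrt{288p+348}+12&p\ge23\\
\mathrm{IV}&(2,4,2)&\sqrt{48p+44}+\frac52\sqrt p+25&p\ge11
\end{array}
\]
Each bound divided by $\sqrt p$ decreases with $p$, and it is less than $20$ at the first prime of its range. So $\E\le20\sqrt p$ for all $p\ge5$. In particular $\E<700$ for $p\le1000$.

\emph{The constant bounds.} Let $p>1000$. We combine \eqref{opt} with Weil's bound $n_Y\ge p+1-2(\gamma+1)\sqrt p$:
\[
\begin{array}{c|c|c|l}
\text{Case}&(\gamma,N,s)&\text{bound for }sZ-n_Y&\text{bound for }\E\\\hline
\mathrm I&(2,4,3)&16\sqrt p+13&26\sqrt p+30-2p/3\\
\mathrm{II}&(2,2,5)&31\sqrt p+20&21\sqrt p+23-2p/5\\
\mathrm{III}&(6,6,3)&38\sqrt p+19&30\sqrt p+19-p/3\\
\mathrm{IV}&(2,4,3)&16\sqrt p+13&16\sqrt p+30-p/3
\end{array}
\]
In all cases $\E\le30\sqrt p+19-p/3=694-\frac13(\sqrt p-45)^2$. This is less than $700$, and it is negative for $p>10^4$.
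\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmAsymp}]
We are in Case I, II or III, where we could take $\q=R$. So no $\theta_z$ is zero, and every point of $W_2(\Q_p)_1$ is isolated. Since $p\nmid\#J(\F_p)$, the logarithm maps $J(\Q_p)$ into $p\Lie(J_{\Z_p})$. For any $z\in\Pic^2(\Z_p)$, the point $z-\exp(\frac12\log(2z-K))$ lies in $\Gamma$. So $\Gamma$ meets every residue disk. For $x\notin D$, the series $\theta_z/p$ has degree exactly $1$ modulo $p$, and $n(x)=1$ by Hensel's lemma.

Next, $\#D(\F_p)=\kappa p+O(\sqrt p)$. For $p\ge27$, Proposition \ref{key} with $s=\lfloor p^{1/3}\rfloor$ and $M=3s^2$ gives $Z=O(p^{2/3})$ on each component defined over $\F_p$. As $n(x)$ is absolutely bounded, the disks along $D$ contain $O(p^{2/3})$ points in total.
\end{proof}

\section{Curves of higher genus}

Assume the hypotheses of Theorem \ref{ThmGenus}. The map $\phi$ has degree $d\le2g-2<p$, so it is tame. In this section $D=\sum a_jD_j$ denotes the divisor \eqref{wedge} on $X_k$, with the component $\Sigma$ removed if $C$ is hyperelliptic. Let $\nu_j\colon Y_j\to D_j$ be the normalizations, of genus $\gamma_j+1$.

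\begin{lemma}\label{components}
The forms $\nu_j^\bullet w_1,\nu_j^\bullet w_2$ are linearly independent for every $j$. The sum of the $\gamma_j$ over the $D_j\subset D_\phi$ is less than $4g^2$.
\end{lemma}

\begin{proof}
The first claim is clear for the components $P+C$. For $D_j\subset D_\phi$ with generic point $P+Q$, it suffices to show that $\rho(P)+\rho(Q)\ne0$, where $\rho=w_2/d\phi$. Since $J_k$ is simple, every proper subfield of $k(C)$ containing $k(\phi)$ has genus $0$. The form $\rho\,d\phi$ is regular on the curve with function field $k(\phi,\rho)$, by tameness, so $k(\phi,\rho)=k(C)$. If $\rho(P)=-\rho(Q)$, then $k(\phi,\rho^2)$ has index $2$ and hence genus $0$. This gives $D_j=\Sigma$, which we have excluded.

The total ramification of $\phi$ is $2g-2+2d$. A transposition in $S_d$ acts on pairs as a product of $d-2$ transpositions. So the normalization of $D_\phi$ has total ramification at most $(d-2)(2g-2+2d)$ over $\P^1$, and it has degree $\binom d2$. Allowing for $\Sigma$, Riemann--Hurwitz gives $\sum2\gamma_j\le(d-2)(2g-2)+d(d-3)+2<8g^2$.
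\end{proof}

For $x\in X(\F_p)$, let $n(x)$ now count the $z\in X(\Z_p)$ above $x$ such that $\psi(z)$ lies in $\Gamma$ and is not the hyperelliptic class. Put
\[
m(x)=\sum_j\sum_{y\in\nu_j^{-1}(x)}a_j\big(\ord_y\nu_j^\bullet w_1+1\big),
\]
which is the quantity in \cite[Theorem 4.4]{CP}. By Lemma \ref{components}, $m(x)\le(2g-1)\deg B+8g^2+\binom d2<14g^2$. In particular $m(x)\le p-4$.

\begin{lemma}\label{bidisk}
We have $n(x)\le1+m(x)$. If $x\in\Sigma\setminus D$, then $n(x)=0$.
\end{lemma}

\begin{proof}
Assume that $n(x)\ge1$, and choose coordinates $t_1,t_2$ on the disk. If $x\in\Sigma$, let $t_1$ define the hyperelliptic pencil over $\Z_p$ and put $\varepsilon=1$. Otherwise put $\varepsilon=0$. The primitives of $\omega_1,\omega_2$ that cut out $\psi^{-1}(\Gamma)$ have the form $t_1^\varepsilon G_1,t_1^\varepsilon G_2$. Their coefficients in degree $i\ge1$ lie in $i^{-1}\Z_p$, and $G_1,G_2$ have a common zero in $(p\Z_p)^2$.

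Let $\m$ be the maximal ideal of $k[[t_1,t_2]]$. Choose coprime $\bar G_1,\bar G_2\in\m$ that agree with the reductions of $G_1,G_2$ in degrees less than $p-1$. Then $d(t_1^\varepsilon\bar G_i)\equiv w_i\pmod{\m^{p-2+\varepsilon}}$. Writing $\Jac$ for the Jacobian determinant, put $h'=t_1^{-\varepsilon}\Jac(t_1^\varepsilon\bar G_1,t_1^\varepsilon\bar G_2)$. Then $h'$ is congruent modulo $\m^{p-2}$ to a local equation $h$ of $D$, and
\[
h'\equiv t_1^\varepsilon\Jac(\bar G_1,\bar G_2)\pmod{\bar G_1,\bar G_2}.
\]
If $\varepsilon=1$, it follows that $h\in\m$. This proves the second claim.

Suppose that $G_1,G_2$ have $n=m(x)+2\le p-2$ distinct common zeros in $(p\Z_p)^2$. The values of $t_1,t_2$ at these points generate a subalgebra $S\subset\Z_p^n$ of rank $n$. The algebra generated by $t_1/p,t_2/p$ also has rank $n$, so by Nakayama's lemma it is spanned by monomials of degree less than $n$. Hence a monomial of degree $i\ge n$ in $t_1,t_2$ lies in $p^{i-n+1}S$. The terms of $G_1,G_2$ of degree at least $p-1$ therefore lie in $pS$. So $S\otimes k$ is a quotient of $k[[t_1,t_2]]/(\bar G_1,\bar G_2)$, which thus has length at least $n$.

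In an Artinian local complete intersection, the socle has length $1$ and contains the Jacobian determinant, in any characteristic \cite{SS}. So the ideal $(t_1^\varepsilon\bar G_1,h')$ has colength at least $n-1=m(x)+1$. But $(t_1^\varepsilon\bar G_1,h)$ has colength $\sum_j\sum_ya_j\ord_y(t_1^\varepsilon\bar G_1)\le m(x)$. Since $m(x)<p-2$, the two ideals are equal by Nakayama's lemma. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGenus}]
All implied constants are absolute. Let $\mathcal T\subset\P^1(k)$ consist of $\phi(B)$ and the branch points of $\phi$, so that $\#\mathcal T\le8g$. Call $P+Q\in D$ \emph{special} if $\phi(P),\phi(Q)\in\mathcal T$, or if some $\nu_j^\bullet w_1$ vanishes above it. Every singular point of the reduced curve $D\cup\Sigma$ is special. There are $O(g^3)$ points of the $Y_j$ above special points, and $n(x)=O(g^2)$ everywhere. Any other $x\in D(\F_p)$ lies off $\Sigma$ and on a single $D_j$. This component is then defined over $\F_p$, and $m(x)=a_j$. By Lemma \ref{bidisk},
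\[
\#W_2(\Q)-\#W_2(\F_p)\le\sum_j\big((a_j+1)Z_j-n_{Y_j}\big)+O(g^5),
\]
where the sum runs over the components defined over $\F_p$.

Fix such a component, drop the index, and put $s=2a+2\le p$. Note that $N\le2\gamma$. If $p<\gamma s^2$, its term is at most $a\,n_Y=O(\gamma^2s^3)$. Otherwise we apply Proposition \ref{key} with $M=\max\{\lceil\sqrt{sp}\,\rceil,\gamma s^2\}$. With Weil's bound this gives
\[
(a+1)Z-n_Y=\tfrac12(sZ-n_Y)-\tfrac12n_Y\le-\tfrac12p+O\big(\gamma s^{3/2}\sqrt p+\gamma^2s^3\big)\le O(\gamma^2s^3).
\]
Finally, $\sum_j\gamma_j^2a_j^3\le g^2(\deg B)^3+(4g^2)^2=O(g^5)$.
\end{proof}

\section{An example}

The bounds of Section 3 can also settle individual residue disks.

\begin{example}
Let $p=7$ and let $C$ be the rank $1$ curve $y^2=x^7-14x^6+49x^5+x^2-16x+64$ of \cite[Example 5.1]{BC}. The annihilating differentials computed there reduce to $x\,dx/y$ and $x^2dx/y$. So $B=(0,1)+(0,-1)$, and we are in Case I.

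By Proposition \ref{case13} and Lemma \ref{local}, the disk of $x_0$ contains at most four points of $W_2(\Q_7)_1$, counted with multiplicity. The hyperelliptic class is a singular point of $W_2$, so it counts at least twice. The classes $(7,1)+(0,-8)$ and $(7,-1)+(0,8)$ are two more points, so the disk contains exactly these three. In \cite{BC} the general bound allows five points in this disk, and a separate study of Newton polygons is needed to reach three.
\end{example}

\end{document}
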